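# A short proof of the limiting spectral law for sparse iid matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sah, Sahasrabudhe and Sawhney proved that the eigenvalue distribution of an $n\times n$ matrix $A$ with iid Bernoulli$(d/n)$ entries has a deterministic limit for every fixed $d>0$. We give a short, self-contained proof. It replaces their random walk on windows of singular values by a direct argument: a left near-kernel vector of $A-z$ would have to vanish on almost all of a set of high-degree rows, and a union bound shows that it cannot. The proof also improves their lower bound on the least singular value of $A-z$ from $\exp(-n^{1/2+o(1)})$ to $\exp(-5\log^5 n)$.

## 1. Introduction

Fix $d>0$. Let $A$ be an $n\times n$ matrix with iid Bernoulli$(p)$ entries, where $p=d/n$, and let $\mu_A$ be the empirical distribution of its eigenvalues. We write "whp" for "with probability $1-o(1)$ as $n\to\infty$".

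**Theorem 1** (Sah, Sahasrabudhe and Sawhney [13]). *For every $d>0$ there is a deterministic probability measure $\mu_d$ on $\mathbb C$ such that $\int f\,d\mu_A\to\int f\,d\mu_d$ in probability for every bounded continuous $f$.*

**Previous work.** When $pn\to\infty$ and $p\to 0$, the rescaled spectrum obeys the circular law. This was proved by Rudelson and Tikhomirov [11], following the dense case of Tao and Vu [15], and a shorter proof appears in [14]. For constant $d$, the only proof of Theorem 1 we know is the original one, on which recent work on the model [3] still relies. He and Huang [6] proved the analogue for a different model, random regular digraphs, using finite-field anticoncentration and a local law.

The difficulty is to control the small singular values of $A-z$. The proof in [13] rebuilds the matrix one row and column at a time, and follows a window of singular values along a random walk that must end exactly at zero. For $d>1$ and almost every $z$, it also shows that whp the least singular value is at least $e^{-o(n)}$. The authors remark that their method gives $\exp(-n^{1/2+o(1)})$, and ask whether it can reach $\exp(-(\log n)^{O(1)})$.

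**What is new.** We prove the following bound directly. Theorem 1 then follows by standard Hermitization. Singular values are listed in increasing order, $s_1\le\dots\le s_n$.

**Theorem 2.** *Let $d\ne1$, and let $z\in\mathbb C$ not be an algebraic integer. For every sequence $1\le k=k(n)=o(n)$, whp*
$$s_k(A-z)>\exp\big(-5\log^5(n/k)\big).$$

We use no result from [13], and the following parts of that proof disappear:

- the two-epoch process, the modified random matrix and its coupling to $A$ (§§3–4);
- the degree-sequence and configuration-model estimates (§5 and much of §6);
- the circulant analysis, the spread-basis lemma and anticoncentration on the slice (in §§7–8);
- the random walk, the windows and the singular value update formula (§§9, 10, 13).

**The idea.** Take $k=1$ and treat tiny quantities as zero. A first-moment count shows that kernel vectors of $M=A-z$ have linear support. Suppose that $u^*M=0$ with $u\neq0$, and let $H$ be a set of linear size consisting of rows with many ones.

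If $u_i\neq0$, then row $i$ annihilates every vector that the other rows annihilate. For $i\in H$ this is unlikely, by the Littlewood–Offord inequality. So $u$ vanishes on some $J\subseteq H$ with $|J|\ge(1-\varepsilon)|H|$.

Now fix $J$, and let $B$ be $A$ with its columns in $J$ erased. Then $u$ lies in the left kernel of $B-z$, which has dimension $o(n)$. It is also orthogonal to the $|J|$ erased columns, which are independent of $B$. The probability that such a $u$ with linear support exists is exponentially small in $|H|$, at a rate independent of $\varepsilon$. This beats the number of choices of $J$.

**Borrowed ideas.** The use of rare high-degree vertices comes from [4, 5, 13]. The unique-neighbour count in Lemma 4 and the averaging over a circle in Lemma 3 adapt ideas from [13]. Testing a row against the kernel of the other rows goes back to Komlós [9]; see also [12]. Reducing a corank by adding random vectors is used in [2, 9], and a regularized determinant serves as a potential in [6]. The new step is the two-sided argument above, which is carried out in Section 5.

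## 2. Notation and standard tools

We write $\|\cdot\|$ for the Euclidean or operator norm and $\|\cdot\|_{\rm HS}$ for the Hilbert–Schmidt norm. Row $i$ of a matrix $V$ is $V_i$, and $V_J$ is the submatrix formed by the rows in $J$. A *frame* is a complex matrix with $n$ rows and orthonormal columns. For an $n\times n$ matrix $X$,
$$s_k(X)=\min_V\|XV\|=\min_U\|U^*X\|,$$
where the minima are over frames with $k$ columns. Let $\nu_X$ be the empirical distribution of the singular values of $X$, and let $N(X,t)=\#\{j:s_j(X)\le t\}$. Inequalities are asserted for $n$ sufficiently large.

We write $B\le A$ if $B$ is obtained from $A$ by changing some ones to zeros. Whp,
$$A\text{ has at most }2dn\text{ ones, and so }\ \|B-z\|_{\rm HS}^2\le(4d+2|z|^2)n\ \text{ for all }B\le A.\tag{1}$$

We use four standard results.

**Hermitization** [1, Lemma 4.3]. Suppose that for almost every $z$, the measure $\nu_{A-z}$ converges weakly in probability to a deterministic probability measure, and that for every $\varepsilon>0$,
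$$\lim_{R\to\infty}\limsup_{n\to\infty}\mathbb P\Big(\int_{|\log s|>R}|\log s|\,d\nu_{A-z}(s)>\varepsilon\Big)=0.\tag{2}$$
Then $\mu_A$ converges weakly in probability to a deterministic probability measure.

**Kleitman's Littlewood–Offord inequality** [8]. Let $x_1,\dots,x_m$ be vectors of norm at least $\lambda$ in a Hilbert space, and let $\xi_1,\dots,\xi_m$ be independent fair bits. For every vector $x_0$,
$$\mathbb P\Big(\big\|x_0+\textstyle\sum_j\xi_jx_j\big\|<\lambda/2\Big)\le2^{-m}\binom m{\lfloor m/2\rfloor}\le m^{-1/2}.\tag{3}$$

**Bounded differences** [10]. Changing one row of $A$ is a rank-one perturbation, so it changes $N(A-z,t)$ by at most $1$. Hence
$$\mathbb P\big(|N(A-z,t)-\mathbb EN(A-z,t)|\ge x\big)\le2e^{-2x^2/n}.\tag{4}$$

**The local limit** (see [7, Chapter 2]). View $A$ as a digraph, with an edge $i\to j$ when $A_{ij}=1$, and ignore orientations when measuring distances and degrees. The ball of fixed radius about a given vertex converges in law to the corresponding ball in a Poisson$(2d)$ Galton–Watson tree whose edges are oriented by independent fair coins.

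We also use the Hoffman–Wielandt inequality $\sum_j(s_j(X)-s_j(Y))^2\le\|X-Y\|_{\rm HS}^2$ and the Chernoff bound $\mathbb P(\mathrm{Bin}(m,\beta)\le\beta m/2)\le e^{-\beta m/8}$.

## 3. The bulk of the singular values

**Lemma 3.** *Let $z\ne0$.*

*(a) The measure $\nu_{A-z}$ converges weakly in probability to a deterministic probability measure.*

*(b) For every $\delta>0$ there is $t\in(0,1)$ such that whp $N(B-z,t)\le\delta n$ for all $B\le A$.*

*Proof.* For a Lipschitz function $f:[0,\infty)\to\mathbb R$, put $F(B,w)=\int f\,d\nu_{B-w}$. We first show that
$$\mathbb EF(A,z)\ \text{ converges,}\qquad\text{and}\qquad\mathbb E\max_{B\le A,\ |w|=|z|}|F(B,w)-F(B,z)|\to0.\tag{5}$$

Fix $\Delta$. Form $B'$ from $B$ by deleting all edges at vertices whose degree in $A$ exceeds $\Delta$. The row and column sums of $B'$ are at most $\Delta$, so $\|B'\|\le\Delta$. Also $\|B-B'\|_{\rm HS}^2\le\Delta^{-1}\sum_v\deg_A(v)^2$, and this bound has expectation $O(n/\Delta)$.

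Choose a polynomial $g$ with $|f(s)-g(s^2)|\le\Delta^{-1/2}$ on $[0,\Delta+|z|]$, and put $X=B'-w$. By Hoffman–Wielandt,
$$\mathbb E\max_{B\le A,\ |w|=|z|}\Big|F(B,w)-\frac1n\sum_v g(XX^*)_{vv}\Big|=O_{d,f}(\Delta^{-1/2}).$$
The terms $g(XX^*)_{vv}$ are bounded uniformly in $n$. Each is a sum over closed walks from $v$ of bounded even length. An odd step follows an edge forwards or stays put with weight $-w$. An even step follows an edge backwards or stays put with weight $-\bar w$.

Consider the ball of radius $\deg g+1$ about $v$ in $A$. For $B=A$, the term is a function of this ball, so its expectation converges. Moreover, the ball is whp a tree. In a tree, a closed walk makes equally many forward and backward moves, so it has equally many factors $w$ and $\bar w$. In that case the term depends on $w$ only through $|w|$, for every $B\le A$. Letting $n\to\infty$ and then $\Delta\to\infty$ proves (5).

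(a) The measures $\mathbb E\nu_{A-z}$ have bounded second moments, so by (5) they converge weakly to a probability measure. By (4), $\nu_{A-z}$ converges in probability to the same limit.

(b) Take $f(s)=\log\max(s,t)$, so that $F(B,w)\ge\frac1n\log|\det(B-w)|$. For any $\zeta\in\mathbb C$, the mean of $\log|\zeta-w|$ over the circle $|w|=|z|$ is $\log\max(|\zeta|,|z|)$. Summing over the eigenvalues $\zeta$ of $B$ shows that the mean of $F(B,w)$ over this circle is at least $\log|z|$.

On the other hand, $f(s)\le s^2-\mathbf 1_{s\le t}\log(1/t)$. So by (5) and (1), whp every $B\le A$ satisfies
$$\log|z|-1\le F(B,z)\le4d+2|z|^2-\frac{N(B-z,t)}n\log\frac1t.$$
Choosing $t$ small gives (b). ∎

## 4. Near-kernel frames are spread

In this section and the next, $d$, $z$ and $k$ are as in Theorem 2. In particular, $z$ is not an eigenvalue of any $0/1$ matrix, and $z\neq0,1$. Put
$$M=A-z,\qquad L=\log(n/k)\to\infty,\qquad\lambda=e^{-L^5}.$$

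**Lemma 4.** *There is $c=c(d)\in(0,1/4)$ such that whp the following holds. If $V$ is a frame with at least $k/2$ columns, and $\|MV\|\le\lambda$ or $\|V^*M\|\le\lambda$, then at least $cn$ rows of $V$ have norm at least $\lambda$.*

*Proof.* Since $M^*$ has the law of $A-\bar z$, it suffices to treat the case $\|MV\|\le\lambda$. Let $1\ge y_1\ge\dots\ge y_n$ be the row norms of $V$ in decreasing order.

*Starting point.* Let $m_0$ be the largest $m\le\log n$ such that $s_1(X-z)\ge1/n$ for every $0/1$ matrix $X$ of order $m$. There are finitely many such $X$ of each order, and each $X-z$ is invertible, so $m_0\to\infty$. Put $m_1=\max(m_0,\lceil k/4\rceil)$. We claim that
$$y_{m_1}\ge e^{-5L}.\tag{6}$$

If $m_1=\lceil k/4\rceil$, this follows from $k/2\le\sum_j y_j^2\le k/4+ny_{m_1}^2$.

Otherwise $m_1=m_0$ and $k\le4\log n$, so $L\sim\log n$. Let $S$ index the $m_0$ largest rows of $V$. We have $M_{S,S}V_S=(MV)_S-M_{S,S^c}V_{S^c}$ and $\|V_S\|\ge y_1\ge n^{-1/2}$. Therefore
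$$n^{-3/2}\le s_1(M_{S,S})\,\|V_S\|\le\lambda+n^2y_{m_0}.$$
Thus $y_{m_0}\ge n^{-4}$, which gives (6).

*Expansion.* For $m_1\le m\le cn$, put $h=\lfloor m/L^2\rfloor$ and $x=m/n$. Consider sets $S\subseteq T\subseteq[n]$ of sizes $m$ and $m+h$. Call a row of $M$ *lonely* if it has exactly one nonzero entry in the columns of $T$, and that entry is in a column of $S$. We claim that whp, for all such $m,S,T$, there are more than $h$ lonely rows.

Fix $S$ and $T$, and let $Y$ be the number of lonely rows. The diagonal entries of $M$ are nonzero. So a row $i\in S$ fails to be lonely with probability at most $p(m+h)=(1+o(1))dx$. A row $i\notin T$ is lonely with probability $mp(1-p)^{m+h-1}=dx(1-O(x))$, and there are at least $(1-2x)n$ such rows. Here the $O(\cdot)$ constants depend only on $d$, and the $o(1)$ terms are uniform in $m$. The rows are independent, so
$$\mathbb P(Y\le h)\le x^{-2h}\,\mathbb E\,x^{2Y}\le x^{-2h}\big((1+o(1))dx+x^2\big)^m\,e^{-dm(1-O(x))}.$$

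There are at most $(e/x)^{m+h}\binom{m+h}h$ pairs $(S,T)$. Since $h\le m/L^2$ and $\log(1/x)\le L+2$, we have $(e/x)^{3h}\binom{m+h}h=e^{o(m)}$. Hence the claim fails at size $m$ with probability at most
$$\big(de^{1-d}+O(x)+o(1)\big)^m.$$
As $d\neq1$, we have $de^{1-d}<1$. For small $c=c(d)$, the bound is therefore at most $\rho^m$ for a constant $\rho<1$. Summing over $m\ge m_1\to\infty$ proves the claim.

*Growth.* Assume this expansion property and (1). For $m_1\le m\le cn$, let $S$ and $T$ index the $m$ and $m+h$ largest rows of $V$. For some lonely row $i$, row $i$ of $A$ has at most $2dn/(h+1)\le8dL^2e^L$ ones. The sum $\sum_jM_{ij}V_j$ has norm at most $\lambda$. It has one nonzero coefficient indexed by $S$, and all the others are indexed outside $T$. Hence
$$\min(1,|z|,|1-z|)\,y_m\le\lambda+(8dL^2e^L+|z|)\,y_{m+h+1},$$
and so
$$y_m\le e^{2L}\max(\lambda,y_{m+h+1}).$$

Now $m+h+1\ge(1+L^{-2})m$ and $n/m_1\le4e^L$. Starting from $m_1$, at most $2L^3$ iterations therefore reach an index $m'>cn$. With (6), this gives
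$$\max(\lambda,y_{m'})\ge e^{-5L-4L^4}>\lambda.$$
Thus $y_{m'}>\lambda$. ∎

From now on, a frame is called *spread* if at least $cn$ of its rows have norm at least $\lambda$.

## 5. Proof of Theorem 2

Put $\beta=(1-e^{-2cd})/2$. Fix any $\varepsilon\in(0,1/2)$ with $\varepsilon\log(e/\varepsilon)\le\beta/32$. Then fix an integer $K$ with $8/(cK)+2/\sqrt{cK}\le\varepsilon^2$. We will show that
$$\mathbb P(s_k(M)\le\lambda^5)\le2\varepsilon+o(1).\tag{7}$$
Since $\varepsilon$ can be arbitrarily small, this proves Theorem 2.

### Heavy rows

Let $W=\{1,\dots,\lfloor cn/2\rfloor\}$. Define a law $\pi$ on $\{0,1\}^{W^c}$ as follows: choose a uniformly random $K$-subset of $W^c$, fill it with independent fair bits, and put zeros elsewhere.

The law $\mathrm{Ber}(p)^{W^c}$ gives probability at least some constant $\gamma=\gamma(d,K)\in(0,1)$ to having exactly $j$ ones, for each $0\le j\le K$. Both laws are permutation invariant, and $\pi$ is supported on vectors with at most $K$ ones. Hence
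$$\mathrm{Ber}(p)^{W^c}=\gamma\pi+(1-\gamma)\pi'$$
for some probability measure $\pi'$.

We may therefore generate $A$ as follows. Put each $i\in W$ into a set $H$ independently with probability $\gamma$. Draw the $W^c$-part of row $i$ from $\pi$ if $i\in H$, and from $\pi'$ if $i\in W\setminus H$. Draw all other entries independently from $\mathrm{Ber}(p)$.

The columns of $A$ indexed by $W$ are then iid, and independent of $H$ and the other columns jointly. Whp $|H|\ge\gamma|W|/2$.

Call $J\subseteq H$ *large* if $|J|\ge(1-\varepsilon)|H|$. Let $\mathcal E$ be the event that there exist a large set $J$ and a spread frame $U$ with
$$\|U^*M\|\le\lambda^3\qquad\text{and}\qquad\|U_J\|\le\lambda^3.\tag{8}$$
The next two lemmas together give (7).

### A near-kernel must vanish on most heavy rows

**Lemma 5.** $\ \mathbb P(s_k(M)\le\lambda^5)\le\mathbb P(\mathcal E)+2\varepsilon+o(1)$.

*Proof.* Let $M^{(i)}$ be $M$ with row $i$ replaced by zero. Choose a frame $V^{(i)}$ with $k$ columns, as a function of $M^{(i)}$, such that
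$$\|M^{(i)}V^{(i)}\|=s_k(M^{(i)})\le s_k(M).$$
Call $i\in H$ *bad* if $V^{(i)}$ is spread and $\|M_iV^{(i)}\|<\lambda/2$.

Condition on the event $i\in H$, on the other rows, and on the $W$-part of row $i$. Then $V^{(i)}$ is fixed, and
$$M_iV^{(i)}=x_0+\sum_{j\in Q}\xi_jV^{(i)}_j,$$
where $x_0$ is fixed, $Q$ is a uniform $K$-subset of $W^c$, and the $\xi_j$ are independent fair bits.

If $V^{(i)}$ is spread, then at least $cn/2$ indices $j\in W^c$ have $\|V^{(i)}_j\|\ge\lambda$. The number of these in $Q$ is hypergeometric, with mean at least $cK/2$ and variance at most its mean. By Chebyshev's inequality, it is less than $cK/4$ with probability at most $8/(cK)$. So by (3), $i$ is bad with conditional probability at most $8/(cK)+2/\sqrt{cK}\le\varepsilon^2$.

The expected number of bad rows is thus at most $\varepsilon^2\gamma|W|$. By Markov's inequality, with probability at least $1-2\varepsilon-o(1)$, the set $J$ of non-bad rows in $H$ is large and the conclusion of Lemma 4 holds. Assume this, and assume that $s_k(M)\le\lambda^5$. We show that $\mathcal E$ occurs.

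Every $i\in J$ satisfies $\|M_iV^{(i)}\|\ge\lambda/2$. If $V^{(i)}$ is spread, this holds because $i$ is not bad. If it is not spread, then Lemma 4 gives $\|MV^{(i)}\|>\lambda$, while $\|M^{(i)}V^{(i)}\|\le\lambda^5$.

Let $U$ be a frame with $k$ columns and $\|U^*M\|\le\lambda^5$. We have
$$(U_i)^*\,(M_iV^{(i)})=U^*MV^{(i)}-U^*M^{(i)}V^{(i)}.$$
The left side is a column times a row, so its norm is $\|U_i\|\,\|M_iV^{(i)}\|$. The right side has norm at most $2\lambda^5$. Hence $\|U_i\|\le4\lambda^4$ for every $i\in J$.

The $k\times k$ matrix $(U_J)^*U_J$ therefore has trace at most $16n\lambda^8$. Its $\lceil k/2\rceil$ smallest eigenvalues are at most $32(n/k)\lambda^8\le\lambda^6$. Let the columns of $Z$ be corresponding orthonormal eigenvectors. The frame $UZ$ satisfies (8), and it is spread by Lemma 4. ∎

### A near-kernel cannot vanish on most heavy rows

**Lemma 6.** $\ \mathbb P(\mathcal E)=o(1)$.

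*Proof.* Condition on $H$ and fix a large set $J$. Let $m=|J|$, let $a_1,\dots,a_m$ be the columns of $A$ indexed by $J$, and let $B$ be $A$ with these columns replaced by zero. Since $J\subseteq W$, the $a_j$ are iid $\mathrm{Ber}(p)^n$ vectors, independent of $B$. Define an increasing sequence of positive definite matrices by
$$G_j=\lambda^6I+(B-z)(B-z)^*+\sum_{l\le j}a_la_l^*,\qquad0\le j\le m.$$
Call step $j\in[m]$ *idle* if no spread frame $U$ has $\|U^*G_{j-1}U\|\le\lambda^5$. Call it a *jump* if $\det G_j\ge\lambda^{-1}\det G_{j-1}$.

*If (8) holds for $J$ and a spread frame $U$, then no step is idle.* Let $D$ be the coordinate projection onto $J$, so that $\|U^*D\|=\|U_J\|$. Then
$$B-z=M(I-D)-zD,\qquad AD=MD+zD.$$
By (8), both $U^*(B-z)$ and $U^*AD$ have norm at most $(1+|z|)\lambda^3$. Since $\sum_{l\le m}a_la_l^*=(AD)(AD)^*$, we get $\|U^*G_jU\|\le\|U^*G_mU\|=O(\lambda^6)\le\lambda^5$ for all $j$.

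It thus suffices to show that whp every large $J$ has an idle step.

*Many steps are idle or jumps.* Condition also on $B,a_1,\dots,a_{j-1}$. Suppose that step $j$ is not idle, and fix a spread frame $U$ with $\|U^*G_{j-1}U\|\le\lambda^5$.

Generate $a_j$ by selecting each coordinate with probability $2p$ and filling the selected coordinates with fair bits. With probability at least $1-e^{-2cd}$, some selected coordinate $i$ has $\|U_i\|\ge\lambda$. Given the other bits, at least one of the two values of bit $i$ then gives $\|U^*a_j\|\ge\lambda/2$. So $\|U^*a_j\|\ge\lambda/2$ with probability at least $\beta$.

In that case, writing $U^*a_j=(U^*G_{j-1}^{1/2})(G_{j-1}^{-1/2}a_j)$, we obtain
$$\frac{\det G_j}{\det G_{j-1}}=1+a_j^*G_{j-1}^{-1}a_j\ge\frac{\|U^*a_j\|^2}{\|U^*G_{j-1}U\|}\ge\frac1{4\lambda^3}\ge\frac1\lambda.$$
Thus, given the past, each step is idle or a jump with probability at least $\beta$. The number of such steps stochastically dominates $\mathrm{Bin}(m,\beta)$. Since $m\ge|H|/2$, it exceeds $\beta|H|/4$ except with probability at most $e^{-\beta|H|/16}$.

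There are at most $(e/\varepsilon)^{\varepsilon|H|}\le e^{\beta|H|/32}$ large sets, and whp $|H|\ge\gamma|W|/2\ge\gamma cn/6$. Put $\delta=\beta\gamma c/200$. By the union bound, whp every large $J$ has more than $7\delta n$ steps that are idle or jumps.

*Few steps are jumps.* Take the constant $t$ given by Lemma 3(b) for this $\delta$. By that lemma and (1), whp for all $J$ simultaneously,
$$\det G_0\ge\lambda^{6\delta n}t^{2n}\qquad\text{and}\qquad\det G_m\le\big(\operatorname{tr}G_m/n\big)^n\le C^n,$$
where $C=C(d,z)$. The determinants are nondecreasing in $j$, and $\lambda\to0$. So the number of jumps is at most
$$6\delta n+\frac{n\log(C/t^2)}{\log(1/\lambda)}\le7\delta n.$$
Hence whp every large $J$ has an idle step. ∎

This completes the proof of Theorem 2.

## 6. Proof of Theorem 1

**The case $d\le1$.** The probability that a given vertex lies on a directed cycle, loops included, is at most
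$$\sum_{l=1}^np^l\prod_{j=1}^{l-1}(n-j)\le\frac1n\sum_{l\ge1}e^{-l(l-1)/(2n)}=O(n^{-1/2}).$$
Ordering the strongly connected components makes $A$ block triangular, and each vertex on no cycle contributes a $1\times1$ zero block. So whp all but $o(n)$ eigenvalues are zero, and $\mu_d$ is the point mass at $0$.

**The case $d>1$.** Fix $z$ that is not an algebraic integer; this excludes only countably many points. By Lemma 3(a) and Hermitization, it remains to check (2). Put $M=A-z$, $s_j=s_j(M)$ and $t_k=\exp(-5\log^5(n/k))$.

There is a constant $\delta\in(0,1)$ such that, for all large $n$ and all $1\le k\le\delta n$,
$$\mathbb P\big(N(M,t_k)\ge k\big)\le1/2.$$
Otherwise we could choose a sequence $k(n)=o(n)$ contradicting Theorem 2. By (4) with $x=\sqrt n$, it follows that $\mathbb EN(M,t_k)\le k+\sqrt n$. Applying (4) again gives
$$\mathbb P\big(N(M,t_k)\ge2k\big)\le2e^{-n^{1/3}}\qquad\text{for }n^{2/3}\le k\le\delta n.$$
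So whp $s_{2k}>t_k$ for all such $k$. Also, whp $s_1>t_1$ by Theorem 2. Taking $k=\lfloor j/2\rfloor$ and using the monotonicity of $s_j$, whp
$$\log\frac1{s_j}\le\begin{cases}5\log^5n,&j<3n^{2/3},\\ 5\log^5(3n/j),&3n^{2/3}\le j\le\delta n,\\ O(1),&j>\delta n.\end{cases}$$

For $s\ge1$ we have $\log^2s\le s^2$. Together with (1), this shows that whp
$$\int\log^2s\,d\nu_M(s)\le\frac{75\log^{10}n}{n^{1/3}}+25\int_0^1\log^{10}(3/x)\,dx+O(1)+\frac{\|M\|_{\rm HS}^2}n\le C,$$
for a constant $C=C(d,z)$. On this event, the integral in (2) is at most $C/R$. This proves (2), and hence Theorem 1. ∎
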